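\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathit{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp gap bounds for double-phase systems]{Sharp gap bounds for gradient higher integrability in parabolic double-phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

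\begin{abstract}
We prove local higher integrability of the gradient for parabolic double-phase systems when $p>\frac{2n}{n+2}$, $q<p+\al$ and $q\le p+\frac{2(p+\al)}{n}$. The coefficient is $\al$-H\"older continuous in space and only measurable in time, and the solution may be unbounded. For time-independent coefficients, $n$ can be replaced by $n-1$ in the last condition. For $p\le n$, counterexamples show that the range is exact for time-independent coefficients in every dimension, and for general coefficients if $(n-2)\al\le2p$. For bounded solutions the exact range is $q\le p+\al$.
\end{abstract}

\keywords{Parabolic double-phase systems, higher integrability, gap bounds, counterexamples}
\subjclass[2020]{35B65, 35D30, 35K55, 35K65, 35K67}
\maketitle

\section{Introduction}
We ask how large $q-p$ may be if weak solutions to systems modelled on
\begin{equation}\label{model}
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
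\end{equation}
are to have a higher integrable gradient. The system is posed in $\Om_T=\Om\times(0,T)$, where $\Om\subset\RR^n$ is a bounded domain and $n\ge2$. With $H(z,\xi)=\xi^p+a(z)\xi^q$, higher integrability means that $H(z,|F|)\in L^{1+\sigma}$ for some $\sigma>0$ implies $H(z,|\na u|)\in L^{1+\ep}_\loc$ for some $\ep>0$. Kim and S\"arki\"o \cite{KS} proved this for $0\le a\in C^{\al,\al/2}(\Om_T)$ and
\begin{equation}\label{old}
\frac{2n}{n+2}<p\le2,\qquad p<q\le p+\frac{\al\mu}{n+2},\qquad \mu=\frac{p(n+2)-2n}{2}.
\end{equation}
We prove it for every $p>\frac{2n}{n+2}$, with no continuity of $a$ in time, in the range
\begin{equation}\label{range}
p<q<p+\al,\qquad q\le p+\frac{2(p+\al)}{d},
\end{equation}
where $d=n$ in general and $d=n-1$ if $a$ does not depend on $t$. The scaling deficit $\mu$ does not appear. For example, if $n=3$, $p=1.5$ and $\al=1$, then \eqref{old} allows $q\le1.65$ and \eqref{range} allows $q<2.5$. For bounded solutions we reach $q\le p+\al$.

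Let $p\le n$, which includes the singular range. We show that higher integrability fails for $q\ge p+\al$, and for bounded solutions when $q>p+\al$. It also fails for $q>p+\frac{2(p+\al)}{n-1}$, and in high dimensions this happens below $p+\al$. Consequently \eqref{range} is necessary and sufficient for time-independent coefficients. The same holds for general coefficients if $(n-2)\al\le2p$, in particular if $n\le4$. Two cases are left open. One is the window $\frac{2(p+\al)}n<q-p\le\frac{2(p+\al)}{n-1}$, $q<p+\al$, for time-dependent $a$; it is empty unless $n\ge5$. The other is the sharpness of $p+\al$ for $p>n$. Unlike the estimate in \cite{KS}, ours is not scale invariant and has $\ep<\sigma$. Theorem~\ref{thm_loss} shows that a loss in the exponent is unavoidable as soon as $q$ exceeds the bound in \eqref{old}.

For $p\ge2$ the range $q\le p+\frac{2\al}{n+2}$ is due to Kim, Kinnunen and Moring \cite{KKM}. H\"ast\"o and Ok \cite{HO} recovered both ranges within generalized Orlicz growth. Larger gaps have required more information on $u$. Bounded solutions were treated for $p\ge2$ and $q\le p+\al$ in \cite{KO1,CGK}, and for $p\le2$ and $q\le p+\frac{\al\mu}2$ in \cite{KO2}. For solutions in $L^\infty(0,T;L^s(\Om))$ the bounds on $q-p$ in \cite{KO1,KOS} and \cite{KO2} are $\frac{s\al}{n+s}$ and $\frac{s\al\mu}{2(n+s)}$, respectively. All these papers assume continuity of $a$ in time, and for $\al\le1$ their power-growth ranges are contained in ours. Oh \cite{Oh} proved gradient bounds without a gap condition for the model system with $p\ge2$, $a=a(t)$ and $\na u\in L^q$. He also notes that none of the parabolic gap bounds was known to be sharp.

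The gradient estimate follows the stopping time scheme of Kinnunen and Lewis \cite{KL}, with two changes. First, we measure time by $\int H(x_*,t,\la)\,dt$ instead of freezing $a$ in time, so no division into phases is needed. Second, at gradient level $\la$ we truncate $u$ at a small power of $\la$. This lets us use $q\le p+\al$ as for bounded minimizers \cite{CM}. The error is the energy on the set where $|u|$ is large, and the second condition in \eqref{range} makes it decay. The energy identity is justified by mollifying in space only, as in \cite{BGS}. Gaining one dimension by adapting the cut-off function to the solution is an idea from \cite{BS,HS}.

Our first counterexample uses the cones over a Cantor set of Balci, Diening and Surnachev \cite{BDS1}, which extend Zhikov's example \cite{Zh}. Stationary solutions without higher integrability, for exponents with $q>p+\al$, were constructed in \cite{BDS2}. Our second counterexample concentrates along lines, in the spirit of \cite{Gia,Ma}.

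\section{Notation and main results}
\subsection{Notation}
For $z_0=(x_0,t_0)$ and $\rho>0$ we write
\[
K_\rho=x_0+(-\rho,\rho)^n,\qquad I_\rho=(t_0-\rho^2,t_0+\rho^2),\qquad Q_\rho=Q_\rho(z_0)=K_\rho\times I_\rho .
\]
The average of $v$ over $E$ is $(v)_E=\fint_Ev$, and $r'=r/(r-1)$ when $r$ is an exponent. We abbreviate
\[
\mE=H(z,|\na u|),\qquad \mF=H(z,|F|),\qquad H_1(z,\xi)=H(z,\xi)/\xi,\qquad H_1(z,0)=0.
\]

\subsection{Main results}
Throughout, $\frac{2n}{n+2}<p<q$ and $0<\al\le1$. We consider
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T,
\end{equation}
where $\mF\in L^1(\Om_T)$ and $\mA$ is a Carath\'eodory vector field with
\[
\mA(z,P)\cdot P\ge\nu H(z,|P|),\qquad|\mA(z,P)|\le LH_1(z,|P|)\qquad(P\in\RR^{Nn})
\]
for constants $0<\nu\le L$. The coefficient $a\ge0$ is bounded and measurable, and
\[
|a(x,t)-a(y,t)|\le[a]_\al|x-y|^\al\qquad\text{for }x,y\in\Om,\ t\in(0,T).
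\]
Set $G=\mA(z,\na u)-|F|^{p-2}F-a|F|^{q-2}F$.

\begin{definition}
A map $u\in C(0,T;L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))$ with $\mE\in L^1(\Om_T)$ is a weak solution to \eqref{eq} if $u_t=\dv G$ in the sense of distributions.
\end{definition}

Constants $c$ depend on $\data=(n,N,p,q,\al,\nu,L)$. Given $\sigma>0$ and $Q_{2R}\Subset\Om_T$ with $R\le1$, constants $C$ may also depend on
\[
\sigma,\ R,\ [a]_\al,\ \|a\|_{L^\infty},\ \|u\|_{L^\infty(I_{2R};L^2(K_{2R}))},\ \|\mE\|_{L^1(Q_{2R})},\ \|\mF\|_{L^{1+\sigma}(Q_{2R})}.
\]

\begin{theorem}\label{thm_main}
Assume \eqref{range}, and let $u$ be a weak solution to \eqref{eq} with $\mF\in L^{1+\sigma}_\loc(\Om_T)$, $\sigma>0$. There is $\ep=\ep(\data,\sigma)>0$ such that $H(z,|\na u|)\in L^{1+\ep}_\loc(\Om_T)$. If the second inequality in \eqref{range} is strict, then
\begin{equation}\label{est}
\iint_{Q_R}H(z,|\na u|)^{1+\ep}\,dz\le C .
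\end{equation}
\end{theorem}

\begin{theorem}\label{thm_bdd}
Let $u$ be a weak solution to \eqref{eq} with $\mF\in L^{1+\sigma}_\loc(\Om_T)$, $\sigma>0$. Then \eqref{est} holds for some $\ep>0$ in each of the following cases, with $C$ depending also on the assumed norm of $u$.
\begin{enumerate}
\item $u\in L^\infty(\Om_T)$ and $q\le p+\al$. Here $\ep$ depends on $\data$, $\sigma$, $[a]_\al$ and $\|u\|_{L^\infty}$.
\item $u\in L^\infty(0,T;L^s(\Om))$ with $s\ge2$, $q<p+\al$ and $q<p+\frac{s(p+\al)}d$. Here $\ep=\ep(\data,\sigma)$, and $C$ depends also on $s$.
\end{enumerate}
\end{theorem}

The next two theorems concern the scalar model equation \eqref{model} in a suitable cylinder $\Om_T$.

\begin{theorem}\label{thm_sharp}
In each of the following cases there are a time-independent $a\in C^\al(\Om)$, a source $F$ and a weak solution $u$ such that $\na u\notin L^{p+\ep}_\loc(\Om_T)$ for every $\ep>0$.
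\begin{enumerate}
\item $p\le n$ and $q\ge p+\al$. Here $\mF\in L^\gamma(\Om_T)$ for all $\gamma<1+\frac np$, and $u$ is bounded if $q>p+\al$.
\item $q>p+\frac{2(p+\al)}{n-1}$. Here $F=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_loss}
Let $\sigma>0$ and $q>p+\frac{\al(\mu+p\sigma)}{n+2}$. There are $a=a(t)\in C^{\al/2}(0,T)$, a source with $\mF\in L^{1+\sigma}(\Om_T)$ and a weak solution with $\mE\notin L^{1+\sigma}_\loc(\Om_T)$. The quantities $[a]_{\al/2}$, $\|u\|_{L^\infty(0,T;L^2)}$, $\|\mE\|_{L^1}$ and $\|\mF\|_{L^1}$ can be taken to be at most $1$.
\end{theorem}

\subsection{Auxiliary lemmas}
Let $\eta\in[0,1]$, $\varepsilon\in(0,1]$ and $\xi,\zeta\ge0$. Distinguishing between $\xi\le\varepsilon\eta\zeta$ and the opposite case gives $\eta^{q-1}H_1(z,\zeta)\xi\le\varepsilon\eta^qH(z,\zeta)+\varepsilon^{1-q}H(z,\xi)$. Hence
\begin{gather}
G\cdot\na u\ge\tfrac\nu2\mE-c\mF,\qquad |G|\le cH_1(z,|\na u|)+cH_1(z,|F|),\label{coerc}\\
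\eta^{q-1}|G|\xi\le c\varepsilon\eta^q(\mE+\mF)+c\varepsilon^{1-q}H(z,\xi),\qquad |G||\na u|\le c(\mE+\mF).\label{young}
\end{gather}
We use the Gagliardo--Nirenberg inequality \cite[Chapter I]{DiB}: for $m\ge1$ and $V\in W^{1,m}(K_r)\cap L^2(K_r)$,
\begin{equation}\label{GN}
\fint_{K_r}|V|^{\frac{m(n+2)}n}\,dx\le c(n,m)\fint_{K_r}(|V|^m+r^m|\na V|^m)\,dx\,\Bigl(\fint_{K_r}|V|^2\,dx\Bigr)^{\frac mn}.
\end{equation}
We also use the iteration lemma \cite[Lemma 6.1]{Giu}: if $S\ge0$ is bounded on $[r_0,2r_0]$ and $S(r_1)\le\frac12S(r_2)+B(r_0/(r_2-r_1))^\gamma$ whenever $r_0\le r_1<r_2\le2r_0$, then $S(r_0)\le c(\gamma)B$.

From here to the end of Section~\ref{sec_proof}, $u$ is a weak solution to \eqref{eq} and $q\le p+\al$.

\begin{lemma}\label{lem_chain}
Let $\phi\in C^2(\RR^N)$ have bounded first and second derivatives, let $0<t_1<t_2<T$, and let $\theta=\theta(t)$ be Lipschitz. Let $\eta\in W^{1,1}(\Om)\cap L^\infty(\Om)$ have compact support and satisfy $H(z,|\na\eta|)\in L^1(\Om\times(t_1,t_2))$. Then
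\[
\Bigl[\int_\Om\phi(u)\eta\theta\,dx\Bigr]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Om\theta\,G\cdot\na(\eta D\phi(u))\,dz=\int_{t_1}^{t_2}\!\!\int_\Om\phi(u)\eta\theta'\,dz .
\]
\end{lemma}
\begin{proof}
The subscript $\delta$ denotes mollification in $x$ with an even kernel, and the constants in this proof may depend on anything but $\delta$. Near the support of $\eta$ we have $\partial_tu_\delta=\dv G_\delta\in L^1_tL^\infty_x$. Multiplying by $\eta\theta D\phi(u_\delta)$ gives the identity with $\phi(u_\delta)$ in place of $\phi(u)$ and with $X_\delta=\na(\eta D\phi(u_\delta))_\delta$ in place of $\na(\eta D\phi(u))$. The first and last terms converge, and $X_\delta\to\na(\eta D\phi(u))$ in $L^1$. Moreover,
\[
|X_\delta|\le c/\delta\qquad\text{and}\qquad|X_\delta|\le c(|\na\eta|+|\na u|_\delta)_\delta .
\]
Let $a^-$ be the infimum of $a(\cdot,t)$ over the ball of radius $2\delta$ around $x$. The first bound and $q\le p+\al$ give $(a-a^-)|X_\delta|^q\le c|X_\delta|^p$. The second bound and Jensen's inequality then give
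\[
H(z,|X_\delta|)\le c(|X_\delta|^p+a^-|X_\delta|^q)\le c\bigl(H(\cdot,|\na\eta|)+\mE_\delta\bigr)_\delta .
\]
The right-hand side converges in $L^1$. By \eqref{young} the functions $G\cdot X_\delta$ are equi-integrable, and Vitali's convergence theorem applies.
\end{proof}

\section{A reverse H\"older type estimate}\label{sec_rh}
In this section we fix a gradient level $\la\ge1$ and a truncation height $M\ge1$ with
\begin{equation}\label{Gamma}
[a]_\al M^\al\la^{q-p-\al}\le\Gamma .
\end{equation}
The constants $c$ may depend on $\Gamma$.

\subsection{The intrinsic geometry}
Let $r_*=M/\la$, $x_*\in\Om$ and $\tau_*\in\RR$. Put $W(t)=H(x_*,t,\la)$ and $\tau(t)=M^{-2}\int_0^tW$. The function $\tau$ is bi-Lipschitz and $\tau'\ge\la^pM^{-2}$. Our intrinsic cylinders are
\begin{equation}\label{cyl}
U_j=K_{jr_*}(x_*)\times\{t:|\tau(t)-\tau_*|<j^2\},
\end{equation}
and we assume $\emptyset\ne U_4\Subset\Om_T$. The map $(x,t)\mapsto((x-x_*)/r_*,\tau(t)-\tau_*)$ takes $U_j$ onto $Q_j=Q_j(0)$ for $j\le4$. In the new variables we consider
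\[
\tilde u=u/M,\qquad\tilde F=F/\la,\qquad\tilde G=\la G/W,\qquad\tilde H(\cdot,\xi)=H(z,\la\xi)/W .
\]
Then $\na\tilde u=\na u/\la$ and $\tilde u_t=\dv\tilde G$. The measure $\tilde\mE\,d\tilde z$ equals $\mE\,dz$ divided by $r_*^nM^2$, and likewise for $\mF$. The inequalities \eqref{coerc}, \eqref{young} and the identity of Lemma~\ref{lem_chain} keep their form.

For the rest of this section we drop the tildes and call the new variables $(x,t)$ again. Thus $H(z,\xi)=b_1(t)\xi^p+b_2(x,t)\xi^q$ on $Q_4$, and by \eqref{Gamma}
\[
b_1(t)+b_2(0,t)=1,\qquad|b_2(x,t)-b_2(y,t)|\le\Gamma b_1(t)|x-y|^\al .
\]
It follows that $1/c\le H(z,1)\le c$, and so
\begin{equation}\label{N1}
c^{-1}\min\{\xi^p,\xi^q\}\le H(z,\xi)\le c\max\{\xi^p,\xi^q\}.
\end{equation}
For a cube $K_r(x_1)\subset K_4$ let $b_2^-(t)$ be the infimum of $b_2(\cdot,t)$ over it, and let $H^-(t,\xi)=b_1\xi^p+b_2^-\xi^q$. Since $q\le p+\al$,
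\begin{equation}\label{N2}
H^-(t,\xi)\le H(z,\xi)\le cH^-(t,\xi)\qquad\text{for }x\in K_r(x_1),\ 0\le\xi\le16/r .
\end{equation}

\subsection{Estimates for the truncated solution}
Fix a smooth map $\mathcal T:\RR^N\to\RR^N$ with compact support such that $|\mathcal T|\le2$ and $\mathcal T(y)=y$ for $|y|\le1$. For $0<\delta\le1$ put
\begin{gather*}
v=\mathcal T(u),\qquad f=\mF+\mE\one_{\{|u|>1\}},\qquad e=\mE+f,\\
g_\delta=\mE\one_{\{\delta<|\na u|\le1/\delta\}}+\mF\one_{\{|F|>\delta\}}+\mE\one_{\{|u|>1\}} .
\end{gather*}
Note that $|\na v|\le c|\na u|$ and that $g_\delta$ increases as $\delta$ decreases.

\begin{lemma}\label{lem_cacc}
For concentric cylinders $Q_{r_1}\subset Q_{r_2}\subset Q_4$ with $r_1<r_2$, and for $|v_0|\le2$,
\[
\sup_{I_{r_1}}\int_{K_{r_1}}|v-v_0|^2\,dx+\iint_{Q_{r_1}}e\,dz\le c\iint_{Q_{r_2}}\Bigl(H\Bigl(z,\frac{|v-v_0|}{r_2-r_1}\Bigr)+\frac{|v-v_0|^2}{(r_2-r_1)^2}+f\Bigr)dz .
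\]
\end{lemma}
\begin{proof}
Let $\phi(y)=\frac12|\mathcal T(y)-v_0|^2$. Then $|D\phi(u)|\le c|v-v_0|$ and $|D^2\phi|\le c$, and $D^2\phi$ is the identity for $|y|\le1$. By \eqref{coerc} and \eqref{young}, $G\cdot D^2\phi(u)\na u\ge\frac\nu2\mE-cf$. Apply Lemma~\ref{lem_chain} with $\eta^q$ and $\theta$, where $\eta$ and $\theta$ are standard cut-off functions in space and time. The term containing $\na\eta$ is estimated by \eqref{young} with $\xi=|v-v_0||\na\eta|$ and small $\varepsilon$, and its $\mE$-part is absorbed.
\end{proof}

\begin{lemma}\label{lem_rh}
Let $\rho\le1$ and $Q_{4\rho}(z_1)\subset Q_4$. Assume that
\[
\fint_{Q_\rho(z_1)}e\,dz\ge1\qquad\text{and}\qquad\fint_{Q_{4\rho}(z_1)}e\,dz\le\La_0 .
\]
There are $c$ and $\delta$, depending on $\data$, $\Gamma$ and $\La_0$, such that $1\le c\fint_{Q_{4\rho}(z_1)}g_\delta\,dz$.
\end{lemma}
\begin{proof}
All cylinders in this proof are centered at $z_1=(x_1,t_1)$, and $H^-$ refers to $K_{4\rho}$. Let
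\[
A=\fint_{Q_{4\rho}}(|\na u|+|G|+f)\,dz .
\]
By \eqref{young} and \eqref{N1} we have $A\le c$. We first show that $A\ge1/c$.

Take $0\le\eta\in C_0^\infty(K_\rho)$ with $\int\eta=1$ and $\eta+\rho|\na\eta|\le c\rho^{-n}$. Put
\[
\bar v(t)=\int v\eta\,dx,\qquad v_0=\bar v(t_1),\qquad V=(v-v_0)/\rho .
\]
We apply Lemma~\ref{lem_chain} to the components of $\mathcal T$. Since $|G||D^2\mathcal T(u)||\na u|\le cf$ and $\rho\le1$, this gives $|\bar v(t)-v_0|\le c\rho A$ on $I_{4\rho}$. Now use Poincar\'e's inequality on time slices with the exponents $1$, $p$ and $q$, multiplying the last one by $b_2^-(t)$. As $|V|\le4/\rho$, we obtain from \eqref{N1} and \eqref{N2} that
\begin{equation}\label{poin}
\fint_{Q_{4\rho}}|V|\,dz\le cA,\qquad\fint_{Q_{4\rho}}\bigl(H(z,|V|)+|V|^p+|\na v|^p\bigr)\,dz\le c .
\end{equation}

For $2\rho\le r\le4\rho$ let $S(r)=\sup_{I_r}\fint_{K_r}|V|^2\,dx$. By \eqref{GN} and \eqref{poin},
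\[
\fint_{Q_r}|V|^{p(n+2)/n}\,dz\le cS(r)^{p/n}.
\]
Since $p(n+2)/n>2$, H\"older's inequality gives $\fint_{Q_r}|V|^2\le cS(r)^{2/(n+2)}$. Lemma~\ref{lem_cacc} now yields
\[
S(r_1)\le c\Bigl(\frac\rho{r_2-r_1}\Bigr)^{q+2}\bigl(1+S(r_2)^{\frac2{n+2}}\bigr)\qquad(2\rho\le r_1<r_2\le4\rho).
\]
Young's inequality and the iteration lemma give $S(2\rho)\le c$. Applying \eqref{GN} with $m=p$ and $m=q$, we conclude that
\[
\fint_{Q_{2\rho}}\bigl(|V|^{p(n+2)/n}+b_2^-|V|^{q(n+2)/n}\bigr)\,dz\le c .
\]
Let $\beta=\min\{2p/n,\ p(n+2)/n-2\}>0$ and $l\ge1$. On $\{|V|>l\}$ we use the last estimate and \eqref{N2}. On $\{|V|\le l\}$ we use $H(z,|V|)+|V|^2\le cl^q|V|$. With Lemma~\ref{lem_cacc} and \eqref{poin} this gives
\[
1\le\fint_{Q_\rho}e\,dz\le c\fint_{Q_{2\rho}}\bigl(H(z,|V|)+|V|^2+f\bigr)\,dz\le cl^{-\beta}+cl^qA .
\]
Choosing $l$ large, we find $A\ge1/c$.

Finally, let $\beta_1=\min\{1,p-1\}$. By \eqref{N1}, the function $|\na u|+H_1(z,|\na u|)$ is at most $c\delta^{\beta_1}$ where $|\na u|\le\delta$, at most $c\delta^{\beta_1}\mE$ where $|\na u|>1/\delta$, and at most $c(\delta)\mE$ elsewhere. Also, $\mF+H_1(z,|F|)\le c\delta^{\beta_1}+2\delta^{-1}\mF\one_{\{|F|>\delta\}}$. Hence, by \eqref{coerc},
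\[
1/c\le A\le c\delta^{\beta_1}+c(\delta)\fint_{Q_{4\rho}}g_\delta\,dz,
\]
and the claim follows for small $\delta$.
\end{proof}

\section{Decay of the energy at large values of the solution}
We return to the original variables. Let $Q_{2R}\Subset\Om_T$ with $R\le1$, let $\mF\in L^{1+\sigma}(Q_{2R})$, and translate so that $x_0=0$. Put
\[
\varsigma=\frac{d(q-p)}{p+\al},\qquad\kappa=\frac p{2n},\qquad D(h,\rho)=\sup_{t\in I_\rho}|\{x\in K_\rho:|u(x,t)|>h\}| .
\]
The second condition in \eqref{range} says that $\varsigma\le2$. Throughout this section $R\le\rho_1<\rho_2\le2R$ and $h\ge1$.

\subsection{A cut-off function adapted to the solution}
\begin{lemma}\label{lem_slice}
Fix $t$ and $0<r\le1$. Let $P\subset\Om$ be a $d$-dimensional cube with side length at least $r$. If $w\in W^{1,p}(P)$, $0\le w\le h$ and $\mathcal H^d(\{w>0\})\le2^{-d-1}r^d$, then
\[
\int_PH(z,w)\,d\mathcal H^d\le c(r^p+[a]_\al r^{p+\al}h^{q-p})\int_PH(z,|\na w|)\,d\mathcal H^d .
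\]
\end{lemma}
\begin{proof}
Divide $P$ into congruent cubes with side length in $[r/2,r]$. The function $w$ vanishes on at least half of each cube, so there $\int w^m\le cr^m\int|\na w|^m$ for $m=p,q$. If $a^-$ is the infimum of $a(\cdot,t)$ over the cube, then $aw^q\le a^-w^q+c[a]_\al r^\al h^{q-p}w^p$. Summing over the cubes gives the claim.
\end{proof}

\begin{lemma}\label{lem_cut}
There is $C_0$, with the same dependencies as $C$, such that the following holds. Let $X,Y>0$ satisfy
\[
h^\varsigma D(h,\rho_2)\le X\le\frac{(\rho_2-\rho_1)^2}{C_0},\qquad\iint_{Q_{\rho_2}\cap\{h<|u|\le2h\}}\mE\,dz\le Y .
\]
Then there is $\eta\in W^{1,1}(\Om)$ with compact support in $K_{\rho_2}$ such that $0\le\eta\le1$, $\eta=1$ in $K_{\rho_1}$, $H(z,|\na\eta|)\in L^1(Q_{\rho_2})$ and
\[
\iint_{Q_{\rho_2}\cap\{|u|\ge2h\}}H(z,h|\na\eta|)\,dz\le\frac{CX^\kappa Y}{(\rho_2-\rho_1)^q}.
\]
\end{lemma}
\begin{proof}
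Let $w=\min\{(|u|-h)_+,h\}$. Then $\iint_{Q_{\rho_2}}H(z,|\na w|)\,dz\le Y$.

Suppose first that $d=n$. We apply Lemma~\ref{lem_slice} in $K_{\rho_2}$ with $r^n=2^{n+1}Xh^{-\varsigma}$; note that $r\le R$ if $C_0$ is large. By the definition of $\varsigma$ we have $r^{p+\al}h^{q-p}=cX^{(p+\al)/n}$. Thus $\iint_{Q_{\rho_2}}H(z,w)\le CX^\kappa Y$, and a standard cut-off function has the required properties.

Now let $a=a(x)$ and $d=n-1$. Put $\ell=\sqrt X$; we may assume $\ell\le(\rho_2-\rho_1)/6$. For $1\le i\le n$ and $t\in I_{\rho_2}$ define
\[
Z_i(t)=\bigl\{b:\mathcal H^{n-1}(\{x\in K_{\rho_2}:x_i=b,\ |u(x,t)|>h\})>\ell h^{-\varsigma}\bigr\}.
\]
Then $|Z_i(t)|\le\ell$. On the slices with $b\notin Z_i(t)$ we apply Lemma~\ref{lem_slice} with $r^{n-1}=2^n\ell h^{-\varsigma}$, and obtain
\begin{equation}\label{good}
\iint_{Q_{\rho_2}}H(x,w)\one_{\{x_i\notin Z_i(t)\}}\,dz\le CX^\kappa Y .
\end{equation}
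The function $\psi_i(x,t)=x_i-|Z_i(t)\cap(-\infty,x_i)|$ takes values in $[x_i-\ell,x_i]$, and $|\na\psi_i|=\one_{\{x_i\notin Z_i(t)\}}$. We remove its dependence on time by averaging. For $0<\varepsilon\le1$ let
\[
\Theta=(w/h)^q+\varepsilon,\qquad\Psi_i(x)=\frac{\int\Theta\psi_i\,dt}{\int\Theta\,dt},
\]
where the integrals are over $I_{\rho_2}$. Then $\Psi_i\in W^{1,1}(K_{\rho_2})$, $x_i-\ell\le\Psi_i\le x_i$, and
\[
\na\Psi_i=\frac{\int\bigl(\Theta\na\psi_i+(\psi_i-\Psi_i)\na\Theta\bigr)\,dt}{\int\Theta\,dt}.
\]
Since $h|\na\Theta|\le q\Theta^{1-1/q}|\na w|$, the number $h|\na\Psi_i|$ is at most the $\Theta\,dt$-average of $h|\na\psi_i|+q\ell\Theta^{-1/q}|\na w|$. We apply Jensen's inequality to $H(x,\cdot)$, which does not depend on $t$. We also use
\[
\Theta H(x,h)\le H(x,w)+\varepsilon H(x,h),\qquad\Theta H(x,\Theta^{-1/q}\xi)\le2H(x,\xi).
\]
This gives
\[
\int\Theta H(x,h|\na\Psi_i|)\,dt\le c\int\bigl(H(x,w)\one_{\{x_i\notin Z_i(t)\}}+\ell^pH(x,|\na w|)+\varepsilon H(x,h)\bigr)\,dt .
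\]
Integrate in $x$, use \eqref{good}, and take $\varepsilon$ small. Then $\iint_{Q_{\rho_2}}\Theta H(x,h|\na\Psi_i|)\le CX^\kappa Y$. Here $\Theta\ge\varepsilon$ everywhere, and $\Theta\ge1$ where $|u|\ge2h$.

Finally, take $\chi:\RR\to[0,1]$ with $\chi(b)=1$ for $|b|\le\rho_1+\ell$, $\chi(b)=0$ for $|b|\ge\rho_2-2\ell$, and $|\chi'|\le2/(\rho_2-\rho_1)$. The function $\eta=\prod_i\chi(\Psi_i)$, extended by zero, has the required properties.
\end{proof}

\subsection{Iteration}
For a constant $\La\ge4$ define
\[
Y(h,\rho)=\sup_{l\ge h}\Bigl(l^2D(l,\rho)+\iint_{Q_\rho\cap\{l<|u|\le\La l\}}\mE\,dz\Bigr),
\]
and let $\delta_0=\min\{\frac{2\sigma}{1+\sigma},\frac{p(n+2)}n-2\}>0$.

\begin{lemma}\label{lem_step}
There is $\La=\La(\data)$ with the following property. If $X,Y>0$, $Y(h,\rho_2)\le Y$ and $\sup_{l\ge h}l^\varsigma D(l,\rho_2)\le X\le(\rho_2-\rho_1)^2/C_0$, then
\[
Y(2\La h,\rho_1)\le\tfrac14Y+C(\rho_2-\rho_1)^{-q}(X^\kappa Y+h^{-\delta_0}).
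\]
\end{lemma}
\begin{proof}
Fix $l\ge h$. Choose a smooth $\beta:[0,\infty)\to[0,1]$, supported in $(2l,2\La^3l)$, with $\beta=1$ on $[\La l,2\La^2l]$ and $\xi|\beta'(\xi)|\le c/\log\La$. Let $\phi(y)=\int_0^{|y|}\xi\beta(\xi)\,d\xi$, so that $D\phi(y)=\beta(|y|)y$. The set $S=Q_{\rho_2}\cap\{2l<|u|\le2\La^3l\}$ satisfies $\iint_S\mE\le3Y$.

Let $\eta$ be given by Lemma~\ref{lem_cut} at the level $l$. By \eqref{coerc} and \eqref{young}, in $Q_{\rho_2}$ we have
\begin{align*}
G\cdot D^2\phi(u)\na u&\ge\tfrac\nu2\beta(|u|)\mE-c\Bigl(\mF+\frac{\mE}{\log\La}\Bigr)\one_S,\\
|G||D\phi(u)||\na\eta|&\le\Bigl(c\mF+\frac{c\mE}{\log\La}+c(\La)H(z,l|\na\eta|)\Bigr)\one_S .
\end{align*}
Moreover, $0\le\phi(u)\le c(\La)l^2\one_{\{|u|>l\}}$, and $\phi(u)\ge\frac38(2\La l)^2$ where $|u|>2\La l$. Lemma~\ref{lem_chain}, with a standard cut-off function $\theta$, therefore gives
\begin{multline*}
(2\La l)^2D(2\La l,\rho_1)+\iint_{Q_{\rho_1}\cap\{2\La l<|u|\le2\La^2l\}}\mE\,dz\\
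\le\frac{cY}{\log\La}+c\iint_S\mF\,dz+\frac{c(\La)C}{(\rho_2-\rho_1)^q}\bigl(X^\kappa Y+l^2|Q_{2R}\cap\{|u|>l\}|\bigr).
\end{multline*}
We fix $\La$ so that $c/\log\La\le1/4$. Since $|S|\le Cl^{-2}$, H\"older's inequality gives $\iint_S\mF\le Cl^{-\delta_0}$. By \eqref{GN} and Poincar\'e's inequality, $\iint_{Q_{2R}}|u|^{p(n+2)/n}\le C$. Hence $l^2|Q_{2R}\cap\{|u|>l\}|\le Cl^{-\delta_0}$. Taking the supremum over $l$ completes the proof.
\end{proof}

\begin{lemma}\label{lem_tail}
Assume that either \textup{(a)} $u\in L^\infty(I_{2R};L^s(K_{2R}))$ for some $s>\varsigma$, or \textup{(b)} $\varsigma=2$. There is $\delta_1=\delta_1(\data,\sigma)>0$ such that
\[
\iint_{Q_{3R/2}\cap\{|u|>h\}}\mE\,dz\le C_1h^{-\delta_1}\qquad\text{for all }h\ge1 .
\]
In case \textup{(a)}, $C_1$ depends only on the arguments of $C$, on $s$ and on the norm in \textup{(a)}.
\end{lemma}
\begin{proof}
Let $r_0=2R$ and $r_{k+1}=r_k-\frac R{4(k+1)^2}$, so that $r_k>3R/2$. Put
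\[
h_k=(2\La)^kh_0,\qquad\vartheta=\max\{\tfrac12,(2\La)^{-\delta_0/2}\},\qquad Y_k=\vartheta^kY_0 .
\]
In case (a) let $Y_0=1+\sup_{I_{2R}}\|u\|_{L^2(K_{2R})}^2+\|\mE\|_{L^1(Q_{2R})}$ and $X_k=h_k^{\varsigma-s}(1+\sup_{I_{2R}}\|u\|^s_{L^s(K_{2R})})$. In case (b) let $X_k=Y_k$. With $C$ from Lemma~\ref{lem_step}, we require $Y(h_0,2R)\le Y_0$ and, for all $k$,
\[
X_k\le\frac{(r_k-r_{k+1})^2}{C_0},\qquad\frac{CX_k^\kappa}{(r_k-r_{k+1})^q}\le\frac18,\qquad\frac{Ch_k^{-\delta_0}}{(r_k-r_{k+1})^q}\le\frac{Y_k}8 .
\]
The sequences $X_k$ and $h_k^{-\delta_0}/Y_k$ decay geometrically, while $r_k-r_{k+1}$ decays polynomially. In case (a) it therefore suffices to take $h_0$ large. In case (b) we first take $Y_0$ small and then $h_0$ large. This is possible because $Y(h,2R)\to0$ as $h\to\infty$: indeed $\mE\in L^1$, and $\{u(\cdot,t):t\in\overline{I_{2R}}\}$ is compact in $L^2$.

By Lemma~\ref{lem_step} and induction, $Y(h_k,r_k)\le Y_k$ for all $k$. Hence $Y(h,3R/2)\le C_1h^{-\delta_1}$ for $h\ge1$, where $\delta_1=\log(1/\vartheta)/\log(2\La)$. Summing over the levels $\La^jh$, $j\ge0$, gives the claim.
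\end{proof}

\section{Proof of the main results}\label{sec_proof}
\subsection{Stopping time and covering argument}
\begin{lemma}\label{lem_level}
Assume \eqref{Gamma}. There are $c$ and $\delta\in(0,1)$, depending only on $\data$ and $\Gamma$, such that
\begin{multline*}
\iint_{Q_{\rho_1}\cap\{|\na u|>\la/\delta\}}\mE\,dz\\
\le c\iint_{Q_{\rho_2}}\bigl(\mE\one_{\{\delta\la<|\na u|\le\la/\delta\}}+\mF\one_{\{|F|>\delta\la\}}+\mE\one_{\{|u|>M\}}\bigr)\,dz
\end{multline*}
whenever $Q_{\rho_2}\Subset\Om_T$ and $\rho_2-\rho_1\ge5M\la^{-1/2}$.
\end{lemma}
\begin{proof}
Consider the cylinders \eqref{cyl} with $x_*\in r_*\mathbb Z^n$ and $\tau_*\in\mathbb Z$ for which $U_1$ meets $Q_{\rho_1}$. These $U_1$ cover $Q_{\rho_1}$, and each point lies in at most $32\cdot8^n$ of the $U_4$. Since $5r_*\le\rho_2-\rho_1$ and $17M^2\la^{-p}\le\rho_2^2-\rho_1^2$, we have $U_4\subset Q_{\rho_2}$. It is thus enough to prove, in the variables of Section~\ref{sec_rh}, that
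\begin{equation}\label{norm}
\iint_{Q_1\cap\{|\na u|>1/\delta\}}\mE\,dz\le c\iint_{Q_4}g_\delta\,dz .
\end{equation}
Lemma~\ref{lem_cacc} with $v_0=0$, together with $f\le c+g_1$, gives $\iint_{Q_2}e\le c_1+c_1\iint_{Q_4}g_1$. If $\iint_{Q_2}e\ge2c_1$, then \eqref{norm} follows for every $\delta$.

Otherwise there is $\La_0=\La_0(\data,\Gamma)\ge1$ such that $\fint_{Q_r(z)}e<\La_0$ for all $z\in Q_1$ and $\frac1{20}\le r\le1$. For almost every $z\in Q_1$ with $e(z)>\La_0$, the Lebesgue differentiation theorem provides $\rho_z<\frac1{20}$ with
\[
\fint_{Q_{\rho_z}(z)}e=\La_0\qquad\text{and}\qquad\fint_{Q_r(z)}e\le\La_0\quad\text{for }\rho_z\le r\le1 .
\]
By Lemma~\ref{lem_rh},
\[
\iint_{Q_{20\rho_z}(z)}e\le c|Q_{4\rho_z}(z)|\le c\iint_{Q_{4\rho_z}(z)}g_\delta .
\]
These cylinders are balls in the parabolic metric. Vitali's covering lemma gives countably many disjoint $Q_{4\rho_z}(z)$ such that the corresponding $Q_{20\rho_z}(z)$ cover almost all of $Q_1\cap\{e>\La_0\}$. After decreasing $\delta$, this set contains $Q_1\cap\{|\na u|>1/\delta\}$ by \eqref{N1}. Summation proves \eqref{norm}.
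\end{proof}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_bdd}}
In Theorem~\ref{thm_bdd}(1) take $M(\la)=1+\|u\|_{L^\infty}$ and $\Gamma=[a]_\al M^\al$. Then \eqref{Gamma} holds for $\la\ge1$, and the last term in Lemma~\ref{lem_level} vanishes.

In the other cases $q<p+\al$, and we take
\[
M(\la)=\la^\gamma,\qquad\gamma=\frac{p+\al-q}{4\al}\in(0,\tfrac14),\qquad\Gamma=1 .
\]
Then \eqref{Gamma} holds for large $\la$. Lemma~\ref{lem_tail} applies, with $s=2$ if $\varsigma<2$, and bounds the last term in Lemma~\ref{lem_level} by $cC_1\la^{-\gamma\delta_1}$ when $\rho_2\le3R/2$.

In all cases $\iint_{Q_{2R}\cap\{|F|>\delta\la\}}\mF\le C\la^{-p\sigma}$. Put
\[
\la_k=\delta^{-2k}\la_0,\qquad r_0=\tfrac32R,\qquad r_{k+1}=r_k-5M(\la_k)\la_k^{-1/2},
\]
where $\la_0$ is so large that \eqref{Gamma} holds for $\la\ge\la_0$ and $r_k\ge R$ for all $k$. Let
\[
E_k=\iint_{Q_{r_k}\cap\{|\na u|>\delta\la_k\}}\mE\,dz .
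\]
Since $\delta\la_{k+1}=\la_k/\delta$, Lemma~\ref{lem_level} gives $E_{k+1}\le c(E_k-E_{k+1})+C_2\la_k^{-\delta_2}$, where $\delta_2=\delta_2(\data,\sigma)>0$. Therefore
\[
E_{k+1}\le\frac c{c+1}E_k+C_2\la_k^{-\delta_2}.
\]
So $E_k$ decays geometrically, at a rate depending only on $\data$, $\sigma$ and $\Gamma$. Thus there is $\ep=\ep(\data,\sigma,\Gamma)>0$ with
\[
\iint_{Q_R\cap\{|\na u|>\la\}}\mE\,dz\le C_3\la^{-2q\ep}\qquad\text{for }\la\ge1 .
\]
Summing over dyadic $\la$ bounds $\iint_{Q_R}\mE(1+|\na u|)^{q\ep}\,dz$. As $\mE\le C(1+|\na u|)^q$, we obtain \eqref{est}. The constant has the stated dependencies, except in case (b) of Lemma~\ref{lem_tail}, where it also depends on $h_0$. \qed

\section{Counterexamples}
In this section $N=1$, $\mA$ is the vector field of \eqref{model}, and $x=(x',x_n)$. Balls in $\RR^{n-1}$ are denoted by $B'$. The index $k$ runs over all sufficiently large integers, and $c$ does not depend on $k$. For a vector field $\mB$ there is a unique $F$ with $|F|^{p-2}F+a|F|^{q-2}F=\mB$, and it satisfies
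\begin{equation}\label{FB}
\mF=|\mB||F|\le|\mB|^{p'}.
\end{equation}

\subsection{A solution driven by short pulses}
Let $\Om=(-5,5)^n$ and $T=2$, and let $0\le a\in C^\al(\overline\Om)$ be independent of time. Let $\omega_k,V_k>0$, $0<\tau_k\le2^{-k}$ and $m_k=\omega_k^2V_k$, with $m_{k+1}/m_k\to0$. Let $\varphi_k\in L^\infty(\Om)$, and let $w_k$ be Lipschitz with compact support in $\Om$. Assume that
\begin{equation}\label{pulse}
\begin{gathered}
\|\varphi_k\|_2^2+\|w_k\|_2^2\le cV_k,\qquad\int\varphi_kw_k\,dx\ge V_k/c,\\
a\na w_k=0,\qquad\tau_k\omega_k^p\int|\na w_k|^p\,dx\le cm_k .
\end{gathered}
\end{equation}
Put $J_k=(1+2^{-k},1+2^{-k}+\tau_k)$ and $f=\sum_k\omega_k\tau_k^{-1}\varphi_k(x)\one_{J_k}(t)$.

\begin{lemma}\label{lem_pulse}
The equation $u_t-\dv\mA(x,\na u)=f$ has a weak solution in $\Om_T$ with $\|u\|_{L^\infty}\le\sum_k\omega_k\|\varphi_k\|_{L^\infty}\le\infty$ such that, for large $k$,
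\[
\sup_{J_k}\|u\|_2^2+\int_{J_k}\!\int_\Om\mE\,dz\le cm_k,\qquad\fint_{J_k}\Bigl|\int_\Om\varphi_ku\,dx\Bigr|\,dt\ge\frac{\omega_kV_k}c .
\]
\end{lemma}
\begin{proof}
The functional $\Phi(v)=\int(\frac1p|\na v|^p+\frac aq|\na v|^q)\,dx$, set equal to $+\infty$ outside $W^{1,p}_0(\Om)$, is proper, convex and lower semicontinuous on $L^2(\Om)$. We have $f\in L^1(0,2;L^2)$, $f=0$ for $t<1$, and $f\in L^2(t,2;L^2)$ for each $t>1$. By \cite[Theorems 3.4 and 3.6]{Br} there is $u\in C([0,2];L^2)$ which vanishes for $t\le1$, lies in $W^{1,2}_\loc((1,2];L^2)$, and satisfies $f-u_t\in\partial\Phi(u)$ for almost every $t$. Thus the equation may be tested on time slices with any $v\in L^2$ such that $\Phi(v)<\infty$. Testing with $(\pm u-\int_0^t\|f\|_{L^\infty})_+$ gives the $L^\infty$ bound. Testing with $u$ and using continuity at $t=1$ gives
\[
\tfrac12\|u(t)\|_2^2+\int_0^t\!\!\int_\Om\mE\,dz=\int_0^t\!\!\int_\Om fu\,dz .
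\]
In particular $\mE\in L^1(\Om_T)$.

Let $T_k=\sup J_k$ and $E_k=\sup_{t\le T_k}\|u\|_2^2+\int_0^{T_k}\!\int_\Om\mE$. Only the pulses with $j\ge k$ act before $T_k$. Hence
\begin{equation}\label{Ek}
E_k\le3\sum_{j\ge k}\omega_j\fint_{J_j}\Bigl|\int_\Om\varphi_ju\,dx\Bigr|\,dt\le cE_k^{1/2}\sum_{j\ge k}m_j^{1/2},
\end{equation}
and $E_k\le cm_k$. Testing with $\omega_kw_k$ on $J_k$ and using \eqref{pulse}, we get
\[
m_k\le cE_k^{1/2}m_k^{1/2}+cE_k^{1/p'}m_k^{1/p}.
\]
So $E_k\ge m_k/c$. The terms with $j>k$ in the first sum in \eqref{Ek} add up to $o(m_k)$. The term with $j=k$ is therefore at least $m_k/c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sharp}(1)}
Let $\mathcal C\subset[0,1]^{n-1}$ be the product of $n-1$ copies of a self-similar Cantor set of dimension $\frac{n-p}{n-1}$, or a point if $p=n$. Let $\mathfrak m$ be its natural probability measure and $\Delta(y')=\dist(y',\mathcal C)$. For $s>0$ we have
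\begin{equation}\label{cantor}
\mathfrak m(B'_s(y'))\le cs^{n-p},\qquad|\{y'\in(-4,4)^{n-1}:\Delta(y')\le s\}|\le cs^{p-1}.
\end{equation}

\emph{The profiles.} For $0<\rho<1/8$ define
\begin{gather*}
\hat a(y)=\bigl(\min\{|y_n|-2\Delta(y')-\rho,\ 3-|y_n|\}\bigr)_+^\al,\\
\hat w(y)=\chi(y)\max\Bigl\{-1,\min\Bigl\{1,\frac{y_n}{2\Delta(y')+\rho}\Bigr\}\Bigr\},
\end{gather*}
where $\chi\in C_0^\infty((-4,4)^n)$ equals $1$ on $[-3,3]^n$. Then $\hat w=\sgn y_n$ on the open set $\{\hat a>0\}$. By \eqref{cantor},
\[
\int|\na\hat w|^p\,dy\le c+c\int_{(-4,4)^{n-1}}(\Delta+\rho)^{1-p}\,dy'\le c\log(1/\rho).
\]
Let $\pi_s$ be the distribution of $\xi+|s|\zeta/4$, where $\xi$ has distribution $\mathfrak m$ and $\zeta$ is independent and uniform in $B_1'$. For $s\ne0$ its density is at most $c|s|^{1-p}$ and is supported in $\{\Delta\le|s|/4\}$. Put
\[
\hat\varphi(y)=\sgn(y_n)\one_{\{1<|y_n|<2\}}\frac{d\pi_{y_n}}{dy'}(y').
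\]
This function is bounded and odd in $y_n$, and $\int\hat\varphi\hat w=2$.

For smooth $v$, the function $W(s)=\int v(y',s)\,d\pi_s$ is Lipschitz, with $|W'(s)|\le2\int|\na v(y',s)|\,d\pi_s$. Also $\int\hat\varphi v=\int_1^2(W(s)-W(-s))\,ds$. Hence
\[
\Bigl|\int\hat\varphi v\,dy\Bigr|\le c\int_{\mathcal S}|y_n|^{1-p}|\na v|\,dy,\qquad\mathcal S=\{4\Delta(y')\le|y_n|\le2\}.
\]
Let $r>p$. By \eqref{cantor}, $|y_n|^{1-p}\in L^{r'}(\mathcal S)$, so the inequality extends to $v\in W^{1,r}((-4,4)^n)$. On $\mathcal S\cap\{|y_n|\ge4\rho\}$ we have $\hat a\ge(|y_n|/4)^\al$. Since $q\ge p+\al$,
\[
\int_{\mathcal S\cap\{|y_n|\ge4\rho\}}\bigl(|y_n|^{1-p}\hat a^{-1/q}\bigr)^{q'}\,dy\le c\int_{4\rho}^2s^{-\frac{p+\al-1}{q-1}}\,ds\le c\log(1/\rho).
\]
On the rest of $\mathcal S$, the $L^{r'}$ norm of $|y_n|^{1-p}$ is at most $c\rho^{1-p/r}$. H\"older's inequality gives
\begin{equation}\label{calib}
\Bigl|\int\hat\varphi v\,dy\Bigr|\le c\bigl(\log\tfrac1\rho\bigr)^{1/q'}\Bigl(\int\hat a|\na v|^q\,dy\Bigr)^{1/q}+c\rho^{1-p/r}\|\na v\|_{L^r((-4,4)^n)}.
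\end{equation}

\emph{The solution.} Let $\omega_k=k^{4q/\al}$ if $q=p+\al$, and $\omega_k=k^{-2}$ if $q>p+\al$. Put
\[
R_k=e^{-k^2},\qquad\rho_k=e^{-k^3},\qquad V_k=R_k^n,\qquad\tau_k=k^{-3}\omega_k^{2-p}R_k^p .
\]
The cubes $K_{4R_k}(2^{-k}e_1)$ are disjoint. In the $k$th cube put $y=(x-2^{-k}e_1)/R_k$ and $\rho=\rho_k$, and define
\[
a(x)=R_k^\al\hat a(y),\qquad\varphi_k(x)=\hat\varphi(y),\qquad w_k(x)=\hat w(y).
\]
Outside the cubes let $a=0$. Then $a^{1/\al}$ is Lipschitz and \eqref{pulse} holds. Let $u$ be given by Lemma~\ref{lem_pulse}. It is bounded if $q>p+\al$.

We have $f=-\dv\mB$ with $\mB=-e_n\int_{-\infty}^{x_n}f$. Since $\varphi_k$ is odd in $x_n$, for $t\in J_k$ the field $\mB$ is supported in the $k$th cube, and $|\mB|\le ck^3(\omega_k/R_k)^{p-1}$. By \eqref{FB},
\[
\iint_{\Om_T}\mF^\gamma\,dz\le c\sum_kk^cR_k^{n+p-p\gamma}<\infty\qquad\text{for }\gamma<1+n/p .
\]

Suppose that $\na u\in L^r$ near the point $(0,1)$ for some $r>p$. Apply \eqref{calib} to $v(y)=u(2^{-k}e_1+R_ky,t)$ and average over $J_k$. By Lemma~\ref{lem_pulse}, the left-hand side is at least $\omega_k/c$, and
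\[
\fint_{J_k}\!\int\hat a|\na v|^q\,dy\,dt\le cm_k\tau_k^{-1}R_k^{q-\al-n}=ck^3\omega_k^pR_k^{q-p-\al}.
\]
Therefore
\[
1\le ck^3\bigl(\omega_k^{p-q}R_k^{q-p-\al}\bigr)^{1/q}+c\exp\bigl(-(1-p/r)k^3+ck^2\bigr).
\]
Both terms tend to zero, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm_sharp}(2)}
Put
\[
r_k=e^{-k^3},\qquad m_k=e^{-k^2},\qquad V_k=r_k^{n-1},\qquad\omega_k=(m_k/V_k)^{1/2},\qquad\tau_k=\omega_k^{2-p}r_k^p .
\]
For large $k$ we have $\tau_k\le2^{-k}$, because $p>\frac{2(n-1)}{n+1}$. With $x_k'=2^{-k}e_1\in\RR^{n-1}$ and $B_k=B'_{r_k/2}(x_k')$, let
\[
a(x)=\sum_k\bigl(\min\{r_k-|x'-x_k'|,\ 3-|x_n|\}\bigr)_+^\al,\qquad\varphi_k=\one_{B_k\times(1,2)}.
\]
Let $w_k$ equal $1$ on $B'_{r_k}(x_k')\times(-3,3)$, vanish outside $B'_{2r_k}(x_k')\times(-4,4)$, and satisfy $0\le w_k\le1$ and $|\na w_k|\le c/r_k$. Then $a\in C^\al$ and \eqref{pulse} holds. The function $u$ of Lemma~\ref{lem_pulse} solves \eqref{model} with $F=0$ in $(-1,1)^n\times(0,2)$.

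Let $A_k=B_k\times(-\frac12,\frac12)$ and $A_k'=B'_{kr_k}(x_k')\times(-\frac12,\frac12)$. On $B_k\times(-2,2)$ we have $a\ge(r_k/2)^\al$. Integrating in the direction $e_n$ gives
\[
\fint_{J_k}|(u)_{B_k\times(1,2)}-(u)_{A_k}|\,dt\le c\Bigl(\frac{m_k}{\tau_kr_k^{n-1+\al}}\Bigr)^{1/q}=c\omega_k\bigl(\omega_k^{q-p}r_k^{p+\al}\bigr)^{-1/q}.
\]
This is $o(\omega_k)$, because $(q-p)(n-1)/2>p+\al$. By Lemma~\ref{lem_pulse} we conclude that $\fint_{J_k}|(u)_{A_k}|\,dt\ge\omega_k/c$. On the other hand, $|(u)_{A_k'}|\le c(m_k/|A_k'|)^{1/2}=o(\omega_k)$ on $J_k$. Poincar\'e's inequality in $x'$ now gives
\[
\omega_k\le c\fint_{J_k}|(u)_{A_k}-(u)_{A_k'}|\,dt\le ck^nr_k\fint_{A_k'\times J_k}|\na u|\,dz .
\]
By Jensen's inequality, for every $\ep>0$,
\[
\iint_{A_k'\times J_k}|\na u|^{p+\ep}\,dz\ge c^{-1}k^{-c}m_k(\omega_k/r_k)^\ep\longrightarrow\infty .
\]
The sets $A_k'\times J_k$ lie in a compact subset of $(-1,1)^n\times(0,2)$. \qed

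\subsection{Proof of Theorem \ref{thm_loss}}
Take $\Xi_0\in C_0^\infty(\RR^n,\RR^n)$ with $\dv\Xi_0\ne0$. Let $U\in C([0,1];L^2(\RR^n))$ solve
\[
U_s=\dv(|\na U|^{q-2}\na U),\qquad U(\cdot,0)=\dv\Xi_0 .
\]
The $q$-Laplace semigroup commutes with translations and is a contraction in every $L^r$ norm \cite{BC}. Hence $\na U(\cdot,s)$ is bounded in $L^r(\RR^n)$ for each $1<r<\infty$. Moreover $U(\cdot,1)=\dv\Xi_1$, where $\Xi_1=\Xi_0+\int_0^1|\na U|^{q-2}\na U\,ds$ lies in $L^r$ for $p'\le r<\infty$.

For each $k$ put
\[
\la=e^k,\qquad R^{n+2}=k^{-2}\la^{-2-p\sigma},\qquad\La=k^{2/\sigma},\qquad\tau=\la^{2-p}R^2 .
\]
Then $\tau=k^{-4/(n+2)}\la^{-2(\mu+p\sigma)/(n+2)}$ is summable in $k$. We may therefore choose disjoint time blocks accumulating at $t=1$, each made of three consecutive intervals of lengths $\tau$, $\tau/\La$ and $\tau$. Outside the blocks let $u=0$ and $a=0$.

Fix $0\le\vartheta\in C_0^\infty(0,1)$ with integral $1$. On the middle interval $(t_k,t_k+\tau/\La)$ let
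\[
a(t)=\La\la^{p-q}\vartheta\Bigl(\frac{\La(t-t_k)}\tau\Bigr),\qquad u(x,t)=\la R\,U\Bigl(\frac xR,\int_0^{\La(t-t_k)/\tau}\vartheta\Bigr).
\]
There $u_t=\dv(a|\na u|^{q-2}\na u)$. On the outer intervals let $a=0$, and interpolate $u$ linearly in time to zero. There $u_t=\dv(\la^{p-1}\Xi_0(x/R))$ and $u_t=-\dv(\la^{p-1}\Xi_1(x/R))$, respectively.

Thus $u$ solves \eqref{model} in $(-1,1)^n\times(0,2)$, with $\mB=|\na u|^{p-2}\na u$ on the middle interval and with the additional term $-\la^{p-1}\Xi_0(x/R)$ or $\la^{p-1}\Xi_1(x/R)$ on the outer ones. On the $k$th block, \eqref{FB} and scaling give
\begin{gather*}
\sup_t\|u\|_2^2+\iint(\mE+\mF)\,dz\le c\la^2R^{n+2},\qquad\iint\mF^{1+\sigma}\,dz\le c\la^{2+p\sigma}R^{n+2}=ck^{-2},\\
\iint_{\{|x|<1/2\}}(a|\na u|^q)^{1+\sigma}\,dz\ge c^{-1}\La^\sigma\la^{2+p\sigma}R^{n+2}=c^{-1}.
\end{gather*}
The $C^{\al/2}$ seminorm of $a$ on the block is at most $c\La\la^{p-q}(\La/\tau)^{\al/2}$. This tends to zero by the assumption on $q$. Summing over all sufficiently large $k$ proves the theorem. \qed

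\end{document}
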